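\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Sl}{{\rm Sl}}
\newcommand{\inter}{{\rm int}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Dynamics on $\PSL(2,\C)$-character varieties]
{Dynamics on $\PSL(2,\C)$-character varieties: ergodicity outside the domain of discontinuity}
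\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a hyperbolizable 3-manifold obtained by attaching a 1-handle to a manifold $M_0$
whose components have incompressible boundary and non-abelian fundamental group.
Over the interior of $AH(M_0)$, we find the largest domain of discontinuity for
$\Out(\pi_1(M))$ and the ergodic components of its complement. The main step concerns
arbitrary non-elementary Kleinian groups: if $\delta(\Gamma_1)+\delta(\Gamma_2)>2$, then
$\Gamma_1\times\Gamma_2$ acts ergodically on the union of its non-divergent orbits in $\PSL(2,\C)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, orientable, hyperbolizable 3-manifold and let $G=\PSL(2,\C)$.
We write $X_T(M)$ for the variety of characters of those representations $\pi_1(M)\to G$ which
send rank two free abelian subgroups to parabolic or trivial groups, and $AH(M)$ for the set of
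discrete, faithful ones. Conjectures of Goldman, Lubotzky and Minsky predict that the action of
$\Out(\pi_1(M))$ has just two regimes. It should be properly discontinuous on a geometrically
defined open set, and as ergodic as possible on the rest. Many domains of discontinuity have been
constructed, but much less is known about their complements. We prove both halves of the
prediction for the following class of manifolds.

We say that $M$ {\em has one handle} if it can be cut along a properly embedded disk to give a
manifold $M_0$ each of whose components has incompressible boundary and non-abelian fundamental group.
Toroidal boundary components are allowed. Examples include the boundary connected sum of two
acylindrical manifolds, and the compression bodies whose fundamental groups are $\pi_1(S)*\Z$ or
$\pi_1(S)*\pi_1(S')$, where $S$ and $S'$ are closed hyperbolic surfaces.

If $M_0$ has two components, $X_T(M_0)$ and $AH(M_0)$ denote products over the components.
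Let $r:X_T(M)\to X_T(M_0)$ be the restriction map and let
$$X^0(M)=r^{-1}(\inter(AH(M_0))).$$
This is an open invariant set, and each fiber of $r$ in it is a copy of $G$. The group
$\Sl(M)\subset\Out(\pi_1(M))$ of {\em slides}, which drag the two feet of the handle around
loops in $M_0$, preserves every fiber. Two components of the preimage of $M_0$ abut a lift of
the disk to the universal cover. If $\rho\in X^0(M)$, their stabilizers map to Kleinian groups, with
limit sets $\Lambda_1(\rho)$ and $\Lambda_2(\rho)$. Let
$$W(M)=\{\rho\in X^0(M)\ :\ \Lambda_1(\rho)\cap\Lambda_2(\rho)=\emptyset\}.$$

\begin{theorem}\label{main}
Let $M$ be a compact, orientable, hyperbolizable 3-manifold with one handle.
\begin{enumerate}
\item $W(M)$ is the largest open invariant subset of $X^0(M)$ on which $\Out(\pi_1(M))$ acts
properly discontinuously.
\item If $\sigma\in\inter(AH(M_0))$ and its limit sets are not all round circles, then
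$r^{-1}(\sigma)-W(M)$ has positive measure in $r^{-1}(\sigma)$, and $\Sl(M)$ acts ergodically on it.
\end{enumerate}
In particular, every $\Out(\pi_1(M))$-invariant measurable function on $X^0(M)-W(M)$ is almost
everywhere a function of $r(\rho)$.
\end{theorem}

Thus the unmarked hyperbolic structure on $M_0$ is the only measurable invariant outside $W(M)$.
The exception in (2) is a null set of $\sigma$. It is necessary, since slides preserve the angle
between two round limit sets.

We deduce Theorem \ref{main} from a result which needs no finiteness assumptions.
If $\Gamma_1$ and $\Gamma_2$ are discrete subgroups of $G$, then $\Gamma_1\times\Gamma_2$ acts on $G$ by
$t\mapsto\gamma_1t\gamma_2^{-1}$, preserving Haar measure. The orbit of $t$ {\em diverges} if each
compact set contains $\gamma_1t\gamma_2^{-1}$ for only finitely many pairs $(\gamma_1,\gamma_2)$.
Writing $\Lambda(\Gamma)$ for the limit set and $\delta(\Gamma)$ for the critical exponent, we set
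\begin{align*}
\cC&=\{t\in G\ :\ \text{the orbit of $t$ does not diverge}\},\\
\cK&=\{t\in G\ :\ \Lambda(\Gamma_1)\cap t\Lambda(\Gamma_2)\ne\emptyset\}.
\end{align*}

\begin{theorem}\label{ergodic}
Let $\Gamma_1$ and $\Gamma_2$ be non-elementary discrete subgroups of $G$. Then $\cC\subset\cK$,
and the following hold.
\begin{enumerate}
\item If $\delta(\Gamma_1)+\delta(\Gamma_2)>2$, then $\cC$ has positive measure in every open set which
meets $\cK$, and $\Gamma_1\times\Gamma_2$ acts ergodically on $\cC$.
\item If, in addition, both groups are geometrically finite and have no rank one cusps, then
$\cK-\cC$ has measure zero.
\item If $\delta(\Gamma_1)+\delta(\Gamma_2)<2$, then $\cC$ has measure zero.
\end{enumerate}
\end{theorem}

Because degenerate groups are allowed, we also obtain information over entire components of the
character variety.

\begin{corollary}\label{component}
Suppose that $M$ has one handle and that $Y$ is an irreducible component of $X_T(M_0)$ which meets
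$\inter(AH(M_0))$. For almost every $\sigma\in Y$, the non-divergent orbits of $\Sl(M)$ in
$r^{-1}(\sigma)$ form a set of positive measure on which $\Sl(M)$ acts ergodically.
\end{corollary}

If $M_0$ is acylindrical, then $\Sl(M)$ has finite index in $\Out(\pi_1(M))$, by Johannson
\cite{johannson}. In that case the corollary gives the ergodic decomposition of the whole
conservative part of $r^{-1}(Y)$.

There is also a consequence for handlebodies. A representation of the free group $F_n$ is
{\em redundant} if some proper free factor has dense image.

\begin{corollary}\label{free}
If $n\ge3$, then almost every representation $\rho:F_n\to G$ is either redundant, or has the property
that for every splitting $F_n=A*\langle c\rangle$ the map $A\times A\to G$ given by
$(g,h)\mapsto\rho(gch^{-1})$ is proper.
\end{corollary}

\medskip\noindent
{\bf Historical overview:}
Goldman \cite{goldman} conjectured that the mapping class group of a closed surface $S$ is ergodic on the
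non-Fuchsian components of the $\PSL(2,\R)$-character variety. See March\'e--Wolff \cite{MW}, Lin
\cite{lin} and Wan \cite{wan} for progress. For $\PSL(2,\C)$, quasifuchsian space is conjectured to
be the largest domain of discontinuity. Bowditch's related conjecture for the once-punctured torus was recently
proved by Tan, Zhang and Zhang \cite{TZZ}.

Minsky \cite{minsky} showed that $\Out(F_n)$ acts properly discontinuously on the primitive-stable
characters, and Gelander and Minsky \cite{GM} showed that it acts ergodically on the redundant ones.
Lubotzky and Minsky ask whether these two sets together have full measure. Domains of discontinuity
larger than $\inter(AH(M))$ were built by Lee \cite{lee} for compression bodies, and by Canary--Storm
\cite{CS} and Canary--Magid \cite{CM} for manifolds with incompressible boundary. We do not settle the
conjecture on quasifuchsian space or the question of Lubotzky and Minsky. Note that the ergodic
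sets of Theorem \ref{main} arise in a different way from that of \cite{GM}, since the factors
carried by $M_0$ remain discrete.

When $\Gamma_2$ is a lattice, Theorem \ref{ergodic}(1) is a case of Moore's ergodicity theorem
\cite{moore}. The closest precedent we know in infinite volume is the work of Mohammadi--Oh \cite{MO} and
Maucourant--Schapira \cite{MS} on unipotent flows, where Marstrand's projection theorem is used to prove
ergodicity. Proposition \ref{sum} below shows that certain sums of Cantor sets have positive area, with no
exceptional parameters. It is related to work of Moreira--Yoccoz \cite{MY} and Hochman--Shmerkin \cite{HS}.
Its proof combines Kaufman's proof \cite{kaufman} of the projection theorem, a weak form of
Dolgopyat's cancellation \cite{dolgopyat}, and a passage from cancellation to absolute continuity in the
spirit of Lindenstrauss--Varj\'u \cite{LV}.

\medskip\noindent
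{\bf Outline of argument:}
In section \ref{out} we identify the action of $\Sl(M)$ on a fiber with the action of
$\Gamma_1\times\Gamma_2$ on $G$. In section \ref{systems} we build self-conformal measures
$\mu_i$ on $\Lambda(\Gamma_i)$ whose dimensions add up to more than 2.

In section \ref{sums} we prove that convolutions of M\"obius images of these measures are uniformly
absolutely continuous. The projection theorem gives such a statement only after averaging over a
complex dilation. Here the derivatives of long words in $\Gamma_1$ supply the average.

In section \ref{zero one section} we show that if $E\subset G$ is invariant, then $E$ or its
complement contains almost every M\"obius map taking a $\mu_2$-typical point to a $\mu_1$-typical point.
In section \ref{density section} we magnify near a point where the limit sets meet, and see that the same set has
positive upper density at {\em every} point of $\cC$. Theorem \ref{ergodic} then follows from the Lebesgue
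density theorem. The last two sections return to character varieties.

\section{Background}\label{background}

\subsection{Kleinian groups and deformation spaces}
Let $N$ be a compact, orientable, hyperbolizable 3-manifold with incompressible boundary and non-abelian
fundamental group. By work of Marden \cite{marden} and Sullivan \cite{sullivanII}, $\inter(AH(N))$ is a
complex manifold, and its points are geometrically finite and have no rank one cusps. They are also stable: if
$\sigma_n\to\sigma$ are representations and $[\sigma]\in\inter(AH(N))$, with $[\sigma_n]\in X_T(N)$, then for
large $n$ we have $\sigma_n=\varphi_n\sigma\varphi_n^{-1}$ for homeomorphisms $\varphi_n$ of $\rs$
which converge uniformly to the identity. The group $\Out(\pi_1(N))$ acts properly discontinuously on
$\inter(AH(N))$, see \cite[Proposition 2.1]{CM}.

\begin{prop}\label{exponent}
If $\sigma\in AH(N)$, then its image has critical exponent at least $1$, with equality only if its limit
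set is a round circle.
\end{prop}

This collects known results. The limit set is connected, because $\pi_1(N)$ is freely indecomposable.
In the geometrically finite case, its Hausdorff dimension is the critical exponent (Sullivan
\cite{sullivan-entropy}), and it exceeds 1 unless the limit set is a circle (Bishop--Jones \cite{BJ}).
In the geometrically infinite case the exponent is 2, by Canary \cite{canary} and the Tameness Theorem
\cite{agol,CG}.

We use two classical facts about geometrically finite groups. All but countably many limit points are conical
(Beardon--Maskit \cite{BM}), and the limit set is $\rs$ or has area zero (Ahlfors \cite{ahlfors}).
We also recall that any sequence of distinct elements of a discrete group has a subsequence converging to a
limit point $z$, locally uniformly on the complement of some point $z^-$.

\subsection{Coordinates on $G$}
For a M\"obius map $g$, let $\beta_g=-g''/2g'$. Then $\beta_g(z)=1/(z-g^{-1}(\infty))$ and
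\begin{equation}\label{chain}
\beta_{gh}(z)=\beta_g(hz)h'(z)+\beta_h(z).
\end{equation}
Given $x,y,\beta\in\C$ and $\lambda\in\C^*$, the unique M\"obius map $t$ with $t(y)=x$, $t'(y)=\lambda$
and $\beta_t(y)=\beta$ is
$$T(x,y,\lambda,\beta):z\mapsto x+\frac{\lambda(z-y)}{1+\beta(z-y)}.$$

The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive multiplicative constants
which depend only on the data fixed at the time.

\section{The outer automorphism group}\label{out}

Suppose that $M$ has one handle. If the disk separates, then $\pi_1(M)=H_1*H_2$, where the $H_i$ are the
fundamental groups of the components of $M_0$. Otherwise $\pi_1(M)=H_1*\langle c\rangle$, and we set $H_2=H_1$.
The slide associated to $(g,h)\in H_1\times H_2$ is the identity on $H_1$. It conjugates $H_2$ by $gh^{-1}$ in
the first case, and sends $c$ to $gch^{-1}$ in the second. The slides form the group $\Sl(M)$.

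The $H_i$ are freely indecomposable and non-cyclic, so the classical description of the automorphisms
of a free product (see Gilbert \cite{gilbert}) gives the following. Every automorphism takes the
unordered pair $\{H_1,H_2\}$, respectively $\{H_1,cH_1c^{-1}\}$, to a conjugate pair. Moreover, there is a
finite index subgroup $\Out_0(\pi_1(M))$ and a short exact sequence
\begin{equation}\label{SES}
1\longrightarrow\Sl(M)\longrightarrow\Out_0(\pi_1(M))\longrightarrow
\prod_N\Out(\pi_1(N))\longrightarrow1,
\end{equation}
where $N$ runs over the components of $M_0$. The map $r$ is equivariant for this sequence.

Let $\sigma\in X_T(M_0)$ be given by non-elementary representations $\sigma_i:H_i\to G$, with
$\sigma_2=\sigma_1$ in the non-separating case. Their images have trivial centralizers. So each point of
$r^{-1}(\sigma)$ has a unique representative $\rho$ with $\rho|_{H_1}=\sigma_1$, and there is a unique
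$t\in G$ with $\rho|_{H_2}=t\sigma_2t^{-1}$, respectively $\rho(c)=t$. The next lemma is immediate from the
definitions.

\begin{lemma}\label{fiber}
The coordinate $t$ identifies $r^{-1}(\sigma)$ with $G$, and precomposition with the slide $(g,h)$ becomes
$t\mapsto\sigma_1(g)\,t\,\sigma_2(h)^{-1}$. If $\sigma\in\inter(AH(M_0))$ and $\Gamma_i=\sigma_i(H_i)$, then
$r^{-1}(\sigma)-W(M)$ becomes $\cK$.
\end{lemma}

\section{Two-sided systems}\label{systems}

Let $D=\{|z|\le 1/2\}$ and $\iota(z)=1/z$. For $g\in G$ put $\check g=\iota g^{-1}\iota$.

\begin{defn}
A set $\cA\subset G$ with $N\ge2$ elements is an {\em $s$-system} if, for each of the two sets $\cA$ and
$\{\check a:a\in\cA\}$, the images of $D$ under its elements are pairwise disjoint subsets of $D$, and the
derivatives of its elements have modulus in $[N^{-1/s},1/2]$ on $D$.
\end{defn}

The following is a two-sided version of a construction of Bishop and Jones \cite{BJ}.

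\begin{lemma}\label{existence}
If $\Gamma$ is discrete and non-elementary and $0<s<\delta(\Gamma)$, then a conjugate of $\Gamma$ contains an
$s$-system.
\end{lemma}

\begin{proof}
Fix $s<s'<\delta(\Gamma)$ and represent elements of $G$ by matrices of determinant one. By the definition of
the critical exponent, there are $R_n\to\infty$ such that
$Z_n=\{\gamma\in\Gamma:R_n\le\|\gamma\|^2\le2R_n\}$ has at least $R_n^{s'}$ elements. After passing to a
subsequence, the uniform measures on $Z_n$ converge, in the projective space of $2\times2$ matrices, to a
measure carried by matrices of rank one. Let $m$ be a point of its support. Replacing $Z_n$ by $hZ_n$ for a
suitable fixed $h\in\Gamma$, we may assume that the image of $m$ differs from its kernel. After conjugating,
$m={\rm diag}(0,1)$.

So there are $\gtrsim R_n^{s'}$ elements
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ with $|d|^2\asymp R_n$ and
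$|a|,|b|,|c|\le|d|/10$. For these, both $\gamma$ and
$\check\gamma=\left(\begin{smallmatrix}a&-c\\-b&d\end{smallmatrix}\right)$ map $D$ into $D$, with derivative
of modulus $\asymp1/R_n$ and with $|\beta|\lesssim1$ on $D$. Suppose that two of them satisfy
$\gamma D\cap\gamma_1D\ne\emptyset$. Then $f=\gamma^{-1}\gamma_1$ sends a point of $D$ into $D$, and at that point
$|f'|\asymp1$ and, by \eqref{chain}, $|\beta_f|\lesssim1$. Hence $f$ lies in a compact set independent of $n$.
By discreteness, each $\gamma D$ meets a bounded number of the others, and the same is true of the disks
$\check\gamma D$. We may therefore select $N\gtrsim R_n^{s'}$ elements for which both families are disjoint.
Since $s'>s$, they form an $s$-system when $n$ is large.
\end{proof}

Fix an $s$-system $\cA$. We regard a word $w$ in the alphabet $\cA$ as a M\"obius map, and set
$$p_w=N^{-|w|},\qquad r_w=|w'(0)|,\qquad q_w=\check w(0)\in D.$$
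The pole of $w$ is $1/q_w$, so
\begin{equation}\label{derivative}
w'(z)=\frac{w'(0)}{(1-q_wz)^2},\qquad \beta_w(z)=\frac{-q_w}{1-q_wz},\qquad q_{wa}=\check a(q_w).
\end{equation}
Consequently, for $z\in D$ and all words $w,v$,
\begin{equation}\label{distortion}
|w'(z)|\asymp r_w,\qquad |\beta_w(z)|\le1,\qquad |\beta_w(z)-\beta_v(z)|\asymp|q_w-q_v|.
\end{equation}
Also $r_{wv}\asymp r_wr_v$ and $N^{-|w|/s}\le r_w\le2^{-|w|}$. An infinite word therefore has a bounded number of
prefixes with $\epsilon\le r_w\le2\epsilon$, which gives
\begin{equation}\label{renewal}
\sum_{\epsilon\le r_w\le2\epsilon}p_w\lesssim1\qquad\text{for all }\epsilon>0.
\end{equation}

Let $\mu$ be the law of $\lim a_1\cdots a_k(0)$, where the letters $a_i$ are independent and uniform.
For $0<\epsilon<1$, let $\cS(\epsilon)$ be the set of words with $r_w\le\epsilon$ which have no proper prefix
with this property. Then $r_w\asymp\epsilon$ on $\cS(\epsilon)$, and
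\begin{equation}\label{stopping}
\mu=\sum_{w\in\cS(\epsilon)}p_w\,w_*\mu.
\end{equation}

\begin{lemma}\label{frostman}
Let $B$ be a disk of radius $r$. There is an integer $k(r)$, depending only on $r$ and $\cA$, such that:
\begin{enumerate}
\item If $x\in D$ and $v$ is a uniform random word of a given length at least $k(r)$, then $v(x)\in B$
with probability $\lesssim r^s$. Also $\mu(B)\lesssim r^s$.
\item If $\epsilon\le r$, then the words $w\in\cS(\epsilon)$ with $q_w\in B$ have total weight
$\sum p_w\lesssim r^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\le1$ be the least distance between two first-level disks in either family. The identity
$|w(x)-w(y)|^2=|w'(x)w'(y)||x-y|^2$ shows that the images of $D$ under distinct words of length $k$ are at least
$dN^{-k/s}$ apart. Let $k=k(r)$ be the largest non-negative integer with $dN^{-k/s}>2r$, or $0$ if there is none.
Then $N^{-k}\lesssim r^s$, and $B$ meets at most one disk of level $k$ in each family. This proves (1).

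Words in $\cS(\epsilon)$ have length at least $k$. Those with $q_w\in B$ thus have the form $w=vu$ for a single
word $u$ of length $k$, and $r_v\asymp\epsilon/r_u$. By \eqref{renewal} their total weight is $\lesssim p_u$.
\end{proof}

\begin{defn}
A probability measure on $\C$ or $\rs$ is {\em $(s,L)$-regular} if, for each $0<\epsilon\le1$, it is a finite
convex combination of probability measures, its {\em pieces at scale $\epsilon$}, each of which has support of
diameter at most $L\epsilon$ and gives mass at most $L(r/\epsilon)^s$ to every disk of radius $r$.
\end{defn}

On $\rs$ we use the spherical metric. A bilipschitz map of the support preserves regularity, with a controlled
change in $L$. By \eqref{stopping} and Lemma \ref{frostman}, $\mu$ is $(s,L)$-regular for some $L$.

\section{Sums of limit sets}\label{sums}

In this section, $\cA$ is an $s$-system with $s>1$, and $\mathcal G$ is a compact set of M\"obius maps
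having no pole in $D$. We first show that the derivatives of long words are spread out at very fine scales.

\begin{lemma}\label{spread}
There is $c_1>0$ with the following property. If $g\in\mathcal G$, $x\in D$, $|\zeta|=e^{-\tau}$ with $\tau$
large, and $e^{-c_1\sqrt\tau}\le\eta\le1/2$, then the words $w$ with $|(gw)'(x)/\zeta-1|\le\eta$ have total
weight $\sum p_w\lesssim\eta^2$.
\end{lemma}

\begin{proof}
The characters of $\C^*$ are $\chi_\xi(\lambda)=\exp(i\,{\rm Re}(\xi\log\lambda))$, for $\xi\in\R+i\Z$.

\medskip\noindent
{\em Step 1.} There are $c,C_0>0$ such that, if $|\xi|\ge1$, $h$ is any word, $x\in D$ and $u$ is a uniform
random word of length $\ell\ge C_0\log(2|\xi|)$, then
\begin{equation}\label{block}
|\E\,\chi_\xi((hu)'(x))|\le1-c.
\end{equation}

Fix distinct letters $a$ and $b$, and let $\Delta$ be a holomorphic logarithm of $(ha)'/(hb)'$ on $D$.
The points $q_{ha}$ and $q_{hb}$ lie in the disjoint disks $\check aD$ and $\check bD$. So
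\eqref{derivative} and \eqref{distortion} give $|\Delta'|\asymp1$ and $|\Delta''|\lesssim1$ on $D$. Write a random
word $v$ of length $\ell-1$ as $v_1v_2$ with $v_1\in\cS(1/(2|\xi|))$, and condition on $v_1$. The function
$f=\xi\,\Delta\circ v_1$ satisfies $|f'|\asymp1$ and $|f''|\lesssim1$ on $D$, and
$$\chi_\xi((hav)'(x))=e^{i\,{\rm Re}f(v_2x)}\,\chi_\xi((hbv)'(x)).$$
The subset of $D$ on which ${\rm Re}f$ is within $\theta$ of $2\pi\Z$ is covered by $O(1/\theta)$ disks of radius
$\theta$. By Lemma \ref{frostman}, it contains $v_2(x)$ with probability $\lesssim\theta^{s-1}$, provided that
$|v_2|\ge k(\theta)$. Since $s>1$, we can fix $\theta$ so that this probability is at most $1/2$. As
$|v_1|\le\log_2(2|\xi|)+1$, a large $C_0$ ensures that $|v_2|\ge k(\theta)$. Then, with probability at
least $1/2$, the terms for $u=av$ and $u=bv$ have a sum of modulus at most $2\cos(\theta/2)$. This proves \eqref{block}.

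\medskip\noindent
{\em Step 2.} There is $c_2>0$ such that, if $w$ is a uniform random word of length $k$, then
\begin{equation}\label{decay}
|\E\,\chi_\xi((gw)'(x))|\lesssim e^{-c_2\sqrt k}\qquad\text{for }1\le|\xi|\le e^{c_2\sqrt k}.
\end{equation}

Let $\ell=\lfloor\sqrt k\rfloor$ and $m=\lfloor k/2\ell\rfloor$. Write $w=h_1u_1\cdots h_mu_mh_{m+1}$ with
$|h_i|=|u_i|=\ell$ for $i\le m$. Words of length $\ell$ contract $D$ by a factor of at most $2^{-\ell}$.
By the chain rule and \eqref{distortion},
$$(gw)'(x)=e^{O(m2^{-\ell})}\;g'(h_1x)\;h_{m+1}'(x)\prod_{i=1}^m(h_iu_i)'(h_{i+1}x).$$
Conditionally on the $h_i$, the factors of the product are independent, and \eqref{block} applies to each of
them when $c_2$ is small and $k$ is large. So the left side of \eqref{decay} is at most
$(1-c)^m+O(|\xi|m2^{-\ell})$, as required.

\medskip\noindent
{\em Step 3.} Choose a Schwartz function $\psi\ge0$ on $\R$, with compactly supported Fourier transform, such
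that $\psi\ge1$ on $[-2,2]$. The function
$$\Psi(\lambda)=\psi\Big(\frac{\log|\lambda|}\eta\Big)\sum_{n\in\Z}\psi\Big(\frac{\arg\lambda+2\pi n}\eta\Big)$$
is at least 1 when $|\lambda-1|\le\eta$. By Poisson summation it is a superposition of the characters
$\chi_\xi$ with $|\xi|\lesssim1/\eta$, with density $O(\eta^2)$. Using a fixed smooth cutoff on the line
${\rm Im}\,\xi=0$ which equals 1 on $[-1,1]$, we split it as $\Psi_0+\Psi_1$. Here
$$|\Psi_0(\lambda)|\lesssim\eta^2\big(1+\big|\log|\lambda|\big|\big)^{-2},$$
and $\Psi_1$ is a superposition, of bounded total mass, of characters with $1\le|\xi|\lesssim1/\eta$.

The words to be counted have length $k\asymp\tau$. Sum $p_w\Psi((gw)'(x)/\zeta)$ over all words with
lengths in this range. The contribution of $\Psi_0$ is $\lesssim\eta^2$, by \eqref{renewal}. If $c_1$ is small, then
\eqref{decay} applies, and the contribution of $\Psi_1$ is $\lesssim\tau e^{-c_3\sqrt\tau}$ for some
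$c_3>0$ independent of $c_1$. This too is $\lesssim\eta^2$ when $c_1$ is small.
\end{proof}

\begin{prop}\label{sum}
Suppose that $s+s'>2$ and $L\ge1$. There is $c>0$ such that, if $g\in\mathcal G$ and $\nu$ is an
$(s',L)$-regular measure on $\C$, then $g_*\mu*\nu$ is absolutely continuous, and every Borel set which
carries it has area at least $c$.
\end{prop}

\begin{proof}
Let $m=g_*\mu*\nu$. Choose a Schwartz function $\phi$ on $\C$ with $\hat\phi=1$ on $|\xi|\le1$ and $\hat\phi=0$ on
$|\xi|\ge2$. Write $f_P(z)=P^2f(Pz)$ and $\psi=\phi_2-\phi$. We will prove that, uniformly in $g$ and $\nu$,
\begin{equation}\label{LP}
\|\psi_{2^j}*m\|_1\lesssim j^{-2}\qquad\text{for large }j.
\end{equation}
This suffices. Indeed $m=\phi_{2^J}*m+\sum_{j\ge J}\psi_{2^j}*m$, so $m$ is absolutely continuous and
$m(U)\lesssim4^J{\rm area}(U)+1/J$ for all Borel sets $U$ and all large $J$.

Fix $\alpha\ge2$ with $\alpha(s+s'-2)\ge4$, and set
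$$P=j^\alpha,\qquad\eta=P^{-2},\qquad\epsilon=P2^{-j}.$$
Two applications of \eqref{stopping} give
$$g_*\mu=\sum_{u\in\cS(\eta)}p_u\sum_{w\in\cS(\epsilon/\eta)}p_w\,(gwu)_*\mu.$$
By the triangle inequality, we may fix $u$ and replace $\nu$ by one of its pieces $\nu'$ at scale $\epsilon$.
Let $x=u(0)$, let $\tilde\mu$ be the image of $u_*\mu$ under $z\mapsto(z-x)/\eta$, and let $\tilde\nu$ be obtained
from $\nu'$ by moving a point of its support to $0$ and dilating by $1/\epsilon$. Both measures are supported in a
fixed disk, and they give mass $\lesssim r^s$ and $\lesssim r^{s'}$, respectively, to disks of radius $r$.
Plancherel's theorem with a Gaussian weight then gives the standard bounds
\begin{equation}\label{energy}
\int_{|\xi|\le R}|\hat{\tilde\mu}|^2\lesssim R^{2-s},\qquad
\int_{|\xi|\le R}|\hat{\tilde\nu}|^2\lesssim R^{2-s'}\qquad(R\ge1).
\end{equation}

Put $\lambda_w=(gw)'(x)\eta/\epsilon$. These numbers lie in a compact subset of the interior of a fixed closed
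annulus $A\subset\C^*$, and for $z\in u(D)$,
$$\frac{gw(z)-gw(x)}\epsilon=\lambda_w\frac{z-x}\eta+O(\eta).$$
Let $\Phi(\lambda)=\|\psi_P*\lambda_*\tilde\mu*\tilde\nu\|_1$, where $\lambda$ acts by multiplication.
Translating $\psi_P$ by $z$ changes it by $O(P|z|)$ in $L^1$. Hence $\Phi$ is $O(P)$-Lipschitz, and
$$\|\psi_{2^j}*(gwu)_*\mu*\nu'\|_1\le\Phi(\lambda_w)+O(P\eta).$$
Lemma \ref{spread} applies with $\tau\asymp j$, since $\eta$ is a fixed power of $j$. It shows that the words $w$
for which $\lambda_w$ lies in a given disk of radius $\eta$ have total weight $\lesssim\eta^2$. Therefore
$$\sum_wp_w\Phi(\lambda_w)\lesssim\int_A\Phi(\lambda)\,d\lambda+P\eta.$$
The supports are bounded and $\psi$ decays rapidly, so
$\Phi(\lambda)\lesssim\|\psi_P*\lambda_*\tilde\mu*\tilde\nu\|_2+P^{-1}$. By \eqref{energy},
\begin{align*}
\int_A\|\psi_P*\lambda_*\tilde\mu*\tilde\nu\|_2^2\,d\lambda
&\lesssim\int_{P\le|\xi|\le4P}|\hat{\tilde\nu}(\xi)|^2\int_A|\hat{\tilde\mu}(\bar\lambda\xi)|^2\,d\lambda\,d\xi\\
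&\lesssim P^{2-s'}\cdot P^{-2}\cdot P^{2-s}.
\end{align*}
Altogether $\|\psi_{2^j}*m\|_1\lesssim P^{-1}+P^{(2-s-s')/2}\lesssim j^{-2}$, which is \eqref{LP}.
\end{proof}

\section{A zero-one law}\label{zero one section}

From now until the proof of Theorem \ref{ergodic}, we assume that $\Gamma_1$ and $\Gamma_2$ are discrete and
non-elementary, with $\delta(\Gamma_1)+\delta(\Gamma_2)>2$. The theorem is unaffected by exchanging the two groups or
conjugating them separately. By Lemma \ref{existence}, we may thus assume that $\Gamma_i$ contains an
$s_i$-system $\cA_i$, where
$$1<s_1<2,\qquad0<s_2<2,\qquad s_1+s_2>2.$$
Let $\mu_i$ and $\cS_i(\epsilon)$ be the associated measures and sets of words. Let $\mm$ be the product of
$\mu_1$, $\mu_2$ and Lebesgue measure on $D\times D\times\C^*\times\C$.

If $w$ and $v$ are words in $\cA_1$ and $\cA_2$, and $x,y\in D$, then \eqref{chain} gives
\begin{equation}\label{renormalize}
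\begin{gathered}
w^{-1}\,T(wx,vy,\lambda,\beta)\,v=T(x,y,\lambda^*,\beta^*),\\
\lambda^*=\lambda\frac{v'(y)}{w'(x)},\qquad\beta^*=\beta v'(y)+\beta_v(y)-\lambda^*\beta_w(x).
\end{gathered}
\end{equation}

\begin{prop}\label{zero one}
If $E\subset G$ is a $\Gamma_1\times\Gamma_2$-invariant Borel set, then the function $F=1_E\circ T$ is constant
$\mm$-almost everywhere.
\end{prop}

\begin{proof}
We first show, by a Hopf argument, that $F$ does not depend on $\beta$. Choose $w\in\cS_1(\epsilon)$ and
$v\in\cS_2(\epsilon)$ with probabilities $p_w$ and $p_v$, choose $x$ and $y$ with laws $\mu_1$ and $\mu_2$, and
choose $(\lambda,\beta)$ uniformly in a fixed compact ball $Q\subset\C^*\times\C$, all independently.
By \eqref{stopping}, the law of $Z=(wx,vy,\lambda,\beta)$ is the normalized restriction of $\mm$ to
$D\times D\times Q$. The point $Z^*=(x,y,\lambda^*,\beta^*)$ stays in a compact set independent of $\epsilon$,
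and $F(Z^*)=F(Z)$.

We claim that the law of $Z^*$ has a density which is bounded in $L^2(\mm)$ as $\epsilon\to0$. Given $x,y,w,v$,
the pair $(\lambda^*,\beta^*)$ has density $\lesssim\epsilon^{-2}$. It is supported where $\lambda^*$ lies in a
fixed annulus $A$ and $|\beta^*-\beta_v(y)+\lambda^*\beta_w(x)|\lesssim\epsilon$. Let $(\tilde w,\tilde v)$ be an
independent copy of $(w,v)$, and put $d_1=\beta_w(x)-\beta_{\tilde w}(x)$ and
$d_2=\beta_v(y)-\beta_{\tilde v}(y)$. For fixed $x$ and $y$, the squared $L^2$ norm of the density of
$(\lambda^*,\beta^*)$ is then
$$\lesssim\epsilon^{-2}\,\E\,{\rm area}\{\lambda^*\in A:|d_2-\lambda^*d_1|\lesssim\epsilon\}
\lesssim\E\,(\epsilon+|d_1|+|d_2|)^{-2}.$$
For the last inequality, note that the set is empty unless $|d_2|\lesssim\epsilon+|d_1|$, and that its area is
$\lesssim\min(1,\epsilon^2/|d_1|^2)$. By \eqref{distortion} and Lemma \ref{frostman}(2), the probability that
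$|d_1|+|d_2|\le r$ is $\lesssim r^{s_1+s_2}$ for $r\ge\epsilon$. Since $s_1+s_2>2$, the claim follows.

Fix $b\in\C$, and define $Z_b$ and $Z_b^*$ by replacing $\beta$ with $\beta+b$. The claim holds for $Z_b^*$ too,
and $Z_b^*$ is within $O(\epsilon)$ of $Z^*$. Approximating $F$ locally in $L^2(\mm)$ by continuous functions, we
find that $\E|F(Z^*)-F(Z_b^*)|\to0$ as $\epsilon\to0$. But this expectation equals $\E|F(Z)-F(Z_b)|$, which is
independent of $\epsilon$, so it vanishes. As $Q$ and $b$ were arbitrary, $F$ agrees almost everywhere with a
function $F(x,y,\lambda)$. By \eqref{renormalize}, for all words $w$ and $v$,
\begin{equation}\label{cocycle}
F(x,y,\lambda)=F\big(wx,vy,\lambda w'(x)/v'(y)\big)\qquad\text{almost everywhere.}
\end{equation}

It remains to show that bounded solutions of \eqref{cocycle} are constant. Convolution in $\lambda$ with a
compactly supported continuous function on the group $\C^*$ preserves \eqref{cocycle}, and it is enough to treat
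such convolutions. So we may assume that the functions $F(x,y,\cdot)$ lie in a set which is compact for
locally uniform convergence.

The diameters of the sets $wD\times vD$, with $w\in\cS_1(\epsilon)$ and $v\in\cS_2(\epsilon)$, tend to $0$ with
$\epsilon$. By Lusin's theorem, \eqref{stopping} and compactness, there are $\epsilon_n\to0$, words
$w_n\in\cS_1(\epsilon_n)$ and $v_n\in\cS_2(\epsilon_n)$, and a single continuous function to which
$F(w_nx,v_ny,\cdot)$ converges for almost every $(x,y)$. We may also assume that $q_{w_n}\to q$, that
$q_{v_n}\to q'$, and that $w_n'(0)/v_n'(0)$ converges in $\C^*$. Passing to the limit in \eqref{cocycle} with the
help of \eqref{derivative}, we obtain a continuous function $f$ on $\C^*$ such that
$$F(x,y,\lambda)=f\Big(\lambda\,\frac{(1-q'y)^2}{(1-qx)^2}\Big)$$
for almost every $(x,y)$ and all $\lambda$.

The disks $\check aD$ are disjoint, so there is a letter $a\in\cA_1$ with $\tilde q=\check a(q)\ne q$.
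Comparing poles shows that $a'(x)(1-q\,a(x))^{-2}=c_a(1-\tilde qx)^{-2}$ for a constant $c_a\ne0$.
Now apply \eqref{cocycle} with $w=a$ and $v$ empty. It says that $f$ is invariant under multiplication by
$$c_a\Big(\frac{1-qx}{1-\tilde qx}\Big)^2$$
for $\mu_1$-almost every $x$. This function of $x$ is holomorphic with non-vanishing derivative on $D$. By Lemma
\ref{frostman}, the closed subgroup of $\C^*$ which preserves $f$ therefore has Hausdorff dimension at least
$s_1>1$. So it is all of $\C^*$, and $f$ and $F$ are constant.
\end{proof}

\begin{defn}
An invariant Borel set $E\subset G$ is {\em full} if $1_E\circ T=1$ almost everywhere with respect to $\mm$.
\end{defn}

Proposition \ref{zero one} says that every invariant Borel set is full or has full complement.

\section{Density points}\label{density section}

Let $\mathcal N$ be the set of finite convex combinations of the measures $h_*\mu_2$, with $h\in\Gamma_2$.

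\begin{defn}
A point $t_0\in G$ is {\em magnifiable} if there are $\gamma_n\in\Gamma_1$ converging to a point $z$ locally
uniformly on $\rs-\{z^-\}$, and $\nu_n\in\mathcal N$, such that the measures $(\gamma_n^{-1}t_0)_*\nu_n$ are
$(s_2,L)$-regular for a single $L$ and are supported in a single compact subset of $\rs-\{z^-\}$.
\end{defn}

\begin{prop}\label{density}
A full set has positive upper Lebesgue density at every magnifiable point.
\end{prop}

\begin{proof}
Let $E$ be full, and let $t_0$, $\gamma_n$ and $\nu_n$ be as in the definition. Choose $a\in\cA_1$ with
$z^-\notin aD$ and let $\kappa_n=(\gamma_na)_*\mu_1$. On the sphere which is the target of $t_0$ and $\gamma_n$, we
use a M\"obius coordinate in which $z=0$. Let $\tau_u\in G$ be translation by $u$ in this coordinate.

The poles of the $\gamma_n$ converge to $z^-$. So $\gamma_n=z_n+r_nk_n$, where the $k_n$ are rotations of the
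sphere, $z_n\to0$, and $r_n>0$ tends to $0$. After applying $\zeta\mapsto(\zeta-z_n)/r_n$, the measure
$\kappa_n$ becomes $(k_na)_*\mu_1$, and for large $n$ the maps $k_na$ lie in a compact set of maps with no pole in
$D$. The same rescaling turns the measures $(t_0)_*\nu_n$ into uniformly regular measures supported in a fixed disk.

Let $B_n$ be the ball of radius $r_n$ about $t_0$ in a fixed Riemannian metric on $G$. If $t\in B_n$ and $n$ is
large, then near $0$ the map $tt_0^{-1}$ is 2-bilipschitz and moves points by $O(r_n)$. So the rescaled measures
$t_*\nu_n$ are also uniformly regular, with bounded supports. Let $m_{n,t}$ be the law of $x-t(y)$, where
$(x,y)$ has law $\kappa_n\times\nu_n$. By Proposition \ref{sum}, there are $c,C>0$ such that, for large $n$ and all
$t\in B_n$, the measure $m_{n,t}$ is supported in $\{|u|\le Cr_n\}$, and any Borel set carrying it has area at
least $cr_n^2$.

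Let $P(x,y)=\{t\in G:t(y)=x\}$, so that $\gamma P(x,y)h^{-1}=P(\gamma x,hy)$. Since $E$ is full and invariant,
it contains almost every point of $P(x,y)$, for $\kappa_n\times\nu_n$-almost every $(x,y)$. For fixed $(x,y)$,
the map $t\mapsto\tau_{x-t(y)}t$ is a submersion from $B_n$ to $P(x,y)$. By Fubini's theorem, for almost every
$t\in B_n$ the set $\{u:\tau_ut\in E\}$ carries $m_{n,t}$. Integrating over $B_n$ and using the invariance of
Haar measure, we get
$$\int_{|u|\le Cr_n}{\rm vol}(E\cap\tau_uB_n)\,du\ \ge\ c\,r_n^2\,{\rm vol}(B_n).$$
All the sets $\tau_uB_n$ in this integral lie in a ball of radius $O(r_n)$ about $t_0$. Hence $E$ occupies a
proportion of that ball which is bounded below independently of $n$.
\end{proof}

\begin{lemma}\label{magnifiable}
Every point of $\cC$ is magnifiable. If $\Gamma_1$ and $\Gamma_2$ are geometrically finite and have no rank one
cusps, then almost every point of $\cK$ is magnifiable.
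\end{lemma}

\begin{proof}
If $t\in\cC$, there are distinct pairs $(\gamma_n,h_n)\in\Gamma_1\times\Gamma_2$ with
$\gamma_n^{-1}th_n\to f\in G$. By discreteness the $\gamma_n$ leave every finite set, so we may assume that they
converge to a point locally uniformly off some $z^-$. Choose $b\in\cA_2$ with $z^-\notin f(bD)$. The measures
$\nu_n=(h_nb)_*\mu_2$, for large $n$, are as required.

Now suppose that both groups are geometrically finite without rank one cusps. For almost every $t\in\cK$, the set
$t\Lambda(\Gamma_2)$ contains a conical limit point $z$ of $\Gamma_1$. This is clear if $\Lambda(\Gamma_2)=\rs$.
Otherwise $\Lambda(\Gamma_2)$ has area zero, so for almost every $t$ the set $t\Lambda(\Gamma_2)$ misses the
countably many non-conical limit points. Fix such a $t$ and a point $o\in\mathbb H^3$. Choose
$\gamma_n\in\Gamma_1$ with $\gamma_no\to z$ conically, and pass to a subsequence which converges to $z$ off some $z^-$.

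The points $t^{-1}\gamma_no$ stay a bounded distance from the convex hull of $\Lambda(\Gamma_2)$. If a subsequence
of them projects to a compact subset of $\mathbb H^3/\Gamma_2$, then $t\in\cC$ and we are done. If not, we may assume
that they exit a single rank two cusp. Use an upper half-space model in which a lift of this cusp is at $\infty$.
There are $h_n\in\Gamma_2$ with $h_n^{-1}t^{-1}\gamma_no=(\zeta_n,y_n)$ and $y_n\to\infty$. Setting
$A_n(\zeta)=(\zeta-\zeta_n)/y_n$, we have $\gamma_n^{-1}th_n=f_nA_n$, where the $f_n$ lie in a compact subset of $G$.

Choose $b\in\cA_2$ such that $bD$ misses the cusp point, and a basis for a lattice of translations in $\Gamma_2$.
Let $\nu_n'$ be the average of the translates of $b_*\mu_2$ by a block of
$\lceil y_n\rceil\times\lceil y_n\rceil$ lattice vectors lying within $O(y_n)$ of $\zeta_n$. The measures
$(A_n)_*\nu_n'$ are supported in a fixed disk, and they are uniformly regular with exponent $s_2$. Indeed, at a
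scale $\epsilon\le1/y_n$ we use the pieces of the individual translates. At a scale $\epsilon\ge1/y_n$ we use
sub-blocks with sides $\asymp\epsilon y_n$. Before rescaling, such a sub-block gives a disk of radius
$R\le\epsilon y_n$ mass
$$\lesssim\max(R^2,R^{s_2})/(\epsilon y_n)^2\le(R/\epsilon y_n)^{s_2}.$$
Finally, of two blocks whose rescaled supports are at least unit distance apart, one is mapped by $f_n$ a definite
distance away from $z^-$. We use that block, and take $\nu_n=(h_n)_*\nu_n'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ergodic}]
If $\gamma_n^{-1}th_n$ is bounded for a sequence of distinct pairs, then the points $\gamma_no$ and $th_no$ are a
bounded distance apart and leave every compact set. They accumulate at a point of
$\Lambda(\Gamma_1)\cap t\Lambda(\Gamma_2)$. So $\cC\subset\cK$.

Suppose that $\delta(\Gamma_1)+\delta(\Gamma_2)>2$. By Proposition \ref{density} and the Lebesgue density theorem,
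the magnifiable points lying outside a given full set form a null set. If $E$ is an invariant Borel set, then $E$
or $G-E$ is full, and by Lemma \ref{magnifiable} that set contains almost all of $\cC$. So the action on $\cC$ is
ergodic.

If $x$ and $y$ lie in the supports of $\mu_1$ and $\mu_2$, then \eqref{renormalize}, applied with
$w\in\cS_1(\epsilon)$, $v\in\cS_2(\epsilon)$ and $\epsilon\to0$, shows that $P(x,y)\subset\cC$. Thus the invariant
Borel set $\cC$ is itself full. Part (2) now follows from Lemma \ref{magnifiable}. Proposition \ref{density} also
shows that $\cC$ has positive measure in each neighborhood of each of its points. Since
$\Gamma_1x\times\Gamma_2y$ is dense in $\Lambda(\Gamma_1)\times\Lambda(\Gamma_2)$, the set $\cC$ is dense in $\cK$.
This completes the proof of (1).

For (3), fix a compact set $Q\subset G$. If $Q\cap\gamma_1^{-1}Q\gamma_2$ is non-empty, then
$\|\gamma_1\|\asymp\|\gamma_2\|$. If $t$ and $t_1$ are in this set, then $tt_1^{-1}$ and
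$\gamma_1tt_1^{-1}\gamma_1^{-1}$ are both bounded. By the Cartan decomposition of $\gamma_1$, an off-diagonal entry
of $tt_1^{-1}$ in a suitable unitary basis is then $O(\|\gamma_1\|^{-2})$. Hence the set has measure
$\lesssim\|\gamma_1\|^{-4}$. The pairs with $\|\gamma_1\|^2\asymp2^k$ therefore contribute total measure at most
$2^{k(\delta(\Gamma_1)+\delta(\Gamma_2)-2+o(1))}$. This is summable, and the Borel--Cantelli lemma gives (3).
\end{proof}

\noindent
{\bf Remark:} In case (1), ergodicity and full support imply that almost every point of $\cC$ has an orbit which is
dense in $\cK$.

\section{Proof of Main Theorem}

We begin with part (2). Let $\sigma\in\inter(AH(M_0))$ and $\Gamma_i=\sigma_i(H_i)$. These groups are geometrically
finite and have no rank one cusps. If their limit sets are not both round, then
$\delta(\Gamma_1)+\delta(\Gamma_2)>2$ by Proposition \ref{exponent}. So (2) follows from Lemma \ref{fiber} and
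Theorem \ref{ergodic}(1) and (2).

If the limit set of $\sigma_i$ is round, then $\sigma_i$ is not a lattice, so its deformation space has positive
dimension, and all the holomorphic functions ${\rm tr}^2\sigma_i(g^2)$ are real at $\sigma_i$. The excluded points
$\sigma$ thus form a nowhere dense null set. The last sentence of the theorem follows from (2) and Fubini's theorem.
Part (1) is the content of the next proposition.

\begin{prop}
$W(M)$ is open and invariant, and $\Out(\pi_1(M))$ acts properly discontinuously on it. It contains every other
subset of $X^0(M)$ with these three properties.
\end{prop}

\begin{proof}
Invariance follows from the description of the automorphisms in section \ref{out}. Stability implies that limit sets
vary continuously over $\inter(AH(M_0))$, so $W(M)$ is open.

If the action is not properly discontinuous, there are distinct $\alpha_n\in\Out_0(\pi_1(M))$ and
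$\rho_n\to\rho\in W(M)$ such that $\rho_n\circ\alpha_n$ converges in $W(M)$. The quotient group in \eqref{SES} acts
properly discontinuously on $\inter(AH(M_0))$. So, after passing to a subsequence and composing with a fixed element,
we may assume that the $\alpha_n$ are distinct slides $(g_n,h_n)$. Choose representatives
$\sigma_{i,n}\to\sigma_i$ for $r(\rho_n)$. In the coordinates of Lemma \ref{fiber}, let $\rho_n$ correspond to
$t_n\to t$, and $\rho_n\circ\alpha_n$ to $t_n'\to t'$. Then
$$\sigma_{1,n}(g_n)^{-1}\,t_n'=t_n\,\sigma_{2,n}(h_n)^{-1}.$$
We may assume that one of the sequences $g_n$, $h_n$ consists of distinct elements. By stability, a subsequence of
the corresponding side converges to a constant off a single point. The other side then does the same, so the other
sequence also leaves every finite set. By stability again, the constant lies in both
$\Lambda(\sigma_1(H_1))$ and $t\Lambda(\sigma_2(H_2))$. This contradicts $\rho\in W(M)$.

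Finally, suppose that $U\subset X^0(M)$ is open and invariant and is not contained in $W(M)$. Since limit sets vary
continuously, $U-W(M)$ meets all the fibers over some open set, and hence meets a fiber to which (2) applies. In that
fiber some orbit of $\Sl(M)$ is dense in $\cK$. As $\cK$ has no isolated points, this orbit lies in $U$ and
accumulates at a point of $U$. So the action on $U$ is not properly discontinuous.
\end{proof}

\section{Dynamics over the rest of the character variety}

We use the following consequence of the classification of closed subgroups of $G$. If $\Gamma\subset G$ contains a
non-abelian free group and is neither discrete nor dense, then it fixes a point of $\mathbb H^3$ or preserves a round
circle. In either case ${\rm tr}^2(\gamma^2)$ is real for all $\gamma\in\Gamma$.

\begin{proof}[Proof of Corollary \ref{component}]
Let $Y_i$ be the factor of $Y$ corresponding to $H_i$. If $Y_i$ is a point, it is the character of a lattice, which
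has critical exponent 2. Otherwise some function ${\rm tr}^2\sigma_i(g^2)$ is non-constant on $Y_i$, and so is
almost nowhere real. Since $Y_i$ is irreducible and contains a faithful irreducible representation, almost every point
of $Y_i$ is faithful and irreducible. So for almost every $\sigma\in Y$, each group $\Gamma_i=\sigma_i(H_i)$ is either
dense, or discrete with a limit set which is not round.

By Lemma \ref{fiber}, we must consider the action of $\Gamma_1\times\Gamma_2$ on $G$. If one of the groups is dense,
then no orbit diverges, and the action is ergodic because translation is continuous on $L^1_{\rm loc}(G)$. If both are
discrete, then both exponents exceed 1 by Proposition \ref{exponent}, and Theorem \ref{ergodic}(1) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
There are countably many splittings, so we may fix one, and write ${\rm Hom}(F_n,G)={\rm Hom}(A,G)\times G$ with second
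coordinate $t=\rho(c)$. For almost every $\rho$, the number ${\rm tr}^2\rho(g)$ is non-real for all $g\ne1$. Such a
$\rho$ is faithful and has no parabolics, and it maps each non-abelian subgroup to a discrete or dense group.

If $\rho(A)$ is dense, then $\rho$ is redundant. So let $\Gamma=\rho(A)$ be discrete. Either $\Gamma$ is a Schottky
group, or it is geometrically infinite and $\delta(\Gamma)=2$, as in section \ref{background}. The critical exponent is a
non-constant real analytic function on Schottky space (Anderson--Rocha \cite{AR}), so we may assume that
$\delta(\Gamma)\ne1$. We apply Theorem \ref{ergodic} with $\Gamma_1=\Gamma_2=\Gamma$. The map in the statement is proper
exactly when $t\notin\cC$.

If $\delta(\Gamma)<1$, then $\cC$ is null. If $\delta(\Gamma)>1$, then for almost every $t\in\cC$ the orbit of $t$ is dense
in $\cK$, which contains the identity. So there are $c_k=g_kch_k^{-1}$, with $g_k,h_k\in A$, such that $\rho(c_k)\to1$.
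Let $a$ be a member of a basis of $A$. Since $n\ge3$, the group $\langle a,c_k\rangle$ is a proper free factor. For large
$k$ its image is not discrete, by J\o rgensen's inequality \cite{jorgensen}, and so it is dense. Hence $\rho$ is
redundant, and Fubini's theorem completes the proof.
\end{proof}

\end{document}
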